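\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathcal F}
\newcommand{\Ave}{\mathbb E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{Degrees of non-compactness in the Marcinkiewicz interpolation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B70, 47B06, 46E35, 47D07, 42B10}
\keywords{Bernstein numbers, singular operators, real interpolation, Sobolev embeddings, Markov semigroups, Fourier transform}

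\begin{document}

\begin{abstract}
The different degrees of non-compactness of limiting Sobolev embeddings are shown to be a consequence of real interpolation. Suppose that a linear operator is of two restricted weak types, one of which lies off the diagonal and has domain exponent $1$ or target exponent $\infty$. Then the interpolated operator from $L^{p,r}$ to $L^{q,s}$ is automatically finitely strictly singular whenever $r<s$, and its Bernstein numbers decay at an explicit polynomial rate. The condition on the endpoints is necessary. For $r=s$, strict singularity is characterized by a test on characteristic functions. It follows that every Sobolev embedding with exponents $1<p<q<\infty$, of any order, generated by a symmetric Markov semigroup has Bernstein numbers $O(n^{1/q-1/p})$, with no assumption on the geometry. The exact order of the Bernstein numbers of the Fourier transform between Lorentz spaces is also found.
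\end{abstract}
\maketitle

\section{Introduction}

The inequalities of Sobolev, Hardy--Littlewood--Sobolev and Hausdorff--Young are among the basic tools of analysis, and none of the operators behind them is compact. It is natural to ask how much of compactness survives.

Entropy, approximation and Kolmogorov numbers say little about this, because they do not tend to zero. A finer test is to ask how large a subspace can be if the operator is bounded from below on it. This leads to strictly singular and finitely strictly singular operators, and to the Bernstein numbers $b_n$ (see Section~\ref{sec:prel} and the survey \cite{EL}). The test has been carried out in three classical situations.
\begin{enumerate}[(i)]
\item Bourgain and Gromov \cite{BG} proved that the embedding of $W^{1,1}$ into $L^{d/(d-1)}$ is finitely strictly singular. Let $\Omega\subseteq\R^d$ be bounded and open, $1\le p<d/m$ and $p^*=dp/(d-mp)$. Lang and Mihula \cite{LM23} showed that
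\begin{equation}\label{eq:sob}
I\colon V_0^{m,p}(\Omega)\to L^{p^*,s}(\Omega)
\end{equation}
has $b_n\approx n^{-m/d}$ for $s=p^*$, but is not strictly singular for $s=p$. Chuah, Lang and Yao \cite{CLY} obtained finite strict singularity for all $s>p$, and also for Sobolev--Lorentz spaces, at a rate that is in general not sharp. See also \cite{GLM,LM25}.
\item For $1<p<2$, the Fourier transform
\begin{equation}\label{eq:fou}
\F\colon L^p\to L^{p',s}
\end{equation}
is finitely strictly singular for $s=p'$, by Lef\`evre and Rodr\'iguez-Piazza \cite{LR}, who also estimated its Bernstein numbers. It is not strictly singular for $s=p$, by Edmunds, Gurka and Lang \cite{EGL}.
\item Riesz potentials between Ahlfors regular spaces were used by Hern\'andez, Semenov and Tradacete \cite{HST23} to produce strictly singular non-compact operators between Lebesgue spaces.
\end{enumerate}

The operators \eqref{eq:sob} and \eqref{eq:fou} follow the same pattern: strict singularity fails for the optimal target, and finite strict singularity holds for a slightly larger one. The known proofs do not explain this, since they rest on features of the particular example, such as Besicovitch coverings and Poincar\'e inequalities in \cite{LM23} or wavelets in \cite{CLY}. Interpolation theorems for strictly singular operators \cite{HST17} do not explain it either, since they assume strict singularity at an endpoint.

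We will show that the pattern is a general law, and that it needs no structure beyond the hypotheses of the Marcinkiewicz theorem. Let $T$ be a linear operator, between functions on arbitrary $\sigma$-finite measure spaces, of restricted weak types $(p_0,q_0)$ and $(p_1,q_1)$, where $p_0\ne p_1$ and $q_0\ne q_1$. Let $(p,q)$ be the intermediate pair with parameter $\theta\in(0,1)$. Set $\gamma_i=\min\{1/2,\,1/p_i-1/q_i\}$ if $p_i=1$ or $q_i=\infty$, and $\gamma_i=0$ otherwise. (The pairs $(1,2)$ and $(2,\infty)$ cost an arbitrarily small loss in $\gamma_i$.) Put $\gamma=(1-\theta)\gamma_0+\theta\gamma_1$. Our main result (Theorem~\ref{thm:main}) is that
\begin{equation}\label{eq:intro}
b_n(T\colon L^{p,r}\to L^{q,s})\le C\,n^{-\min\{\gamma,\ 1/r-1/s\}}\qquad\text{for $1\le r<s<\infty$}.
\end{equation}
No singularity or compactness is assumed at the endpoints. Thus $T$ is finitely strictly singular as soon as $\gamma>0$, whereas for $\gamma=0$ even strict singularity may fail. The optimal target $s=r$ is also described completely when $\gamma>0$ (Theorem~\ref{thm:optimal}). There, strict singularity is equivalent to finite strict singularity, and both hold exactly when the restricted weak type $(p,q)$ constant vanishes on sets of very small and of very large measure.

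Two applications follow. The first (Theorem~\ref{thm:sobolev}) frees the results of \cite{LM23} for $p>1$ from all geometry. Let $A$ generate a symmetric sub-Markovian semigroup, and suppose that an inequality
\begin{equation}\label{eq:abstractsob}
\|u\|_{L^q}\le C\|A^{m/2}u\|_{L^p}
\end{equation}
holds, where $m>0$ and $1<p<q<\infty$. Then the corresponding embedding has $b_n\le Cn^{1/q-1/p}$. This covers manifolds, Lie groups, graphs, fractals and non-local operators, with no doubling condition or Poincar\'e inequality. Strict singularity of the optimal Lorentz embedding can be read off from the supremum of the heat kernel. The second application (Theorem~\ref{thm:fourier}) fills the gap between the two known cases of \eqref{eq:fou}: on $\R^d$ and on the torus, the bound \eqref{eq:intro} with $\gamma=1/p-1/2$ is the exact order. The case $p=1$ of \eqref{eq:sob} is an endpoint, and our results do not cover it.

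The Bernstein numbers are not additive, so we do not interpolate them directly. We interpolate the singular values of the matrices $(\langle Tf_i,h_j\rangle)$ instead. Grothendieck's inequality places these matrices in the trace class, and an endpoint with $p_i=1$ or $q_i=\infty$ places them in a smaller weak Schatten class. The latter estimate is in the spirit of the eigenvalue theorem for summing operators \cite{JKMR}. To interpolate with no logarithmic loss, we combine the bilinear level-set decomposition of \cite{KT} with Tao's slowly varying envelopes \cite{Tao} and a counting argument reminiscent of Cwikel's \cite{Cw}. A lemma of Lewis \cite{Le} then leads back to subspaces.

Section~\ref{sec:prel} fixes the notation and lists the classical facts that we use. Section~\ref{sec:main} opens with three auxiliary results, continues with the almost optimal and the optimal targets, and ends with the applications.

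\section{Preliminaries}\label{sec:prel}

The scalar field $\K$ is $\R$ or $\mathbb C$. The letters $C$ and $c$ stand for positive constants that never depend on $n$.

Let $T\colon X\to Y$ be a bounded operator between Banach spaces. Its \emph{$n$-th Bernstein number} $b_n(T)$ is the supremum of those $b\geq0$ for which $\|Tg\|_Y\ge b\|g\|_X$ holds on some $n$-dimensional subspace of $X$. The operator is \emph{finitely strictly singular} if $b_n(T)\to0$. It is \emph{strictly singular} if it is bounded from below on no infinite-dimensional subspace. The first property implies the second.

Throughout, $(R,\mu)$ and $(S,\nu)$ are $\sigma$-finite measure spaces, possibly with atoms, and $\langle g,h\rangle=\int gh$. The letters $E$ and $F$ denote subsets of $R$ and $S$ of finite positive measure. Simple functions vanish outside a set of finite measure. Let $g^*$ be the nonincreasing rearrangement of $g$, and $g^{**}(t)=\frac1t\int_0^tg^*$. For $1<p<\infty$ and $1\le r\le\infty$, the \emph{Lorentz space} $L^{p,r}$ is normed by
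\[
\|g\|_{p,r}=\big\|t^{1/p}g^{**}(t)\big\|_{L^r((0,\infty),\,dt/t)}.
\]
Replacing $g^{**}$ by $g^*$ gives an equivalent quantity, and $L^{p,p}=L^p$. If $r<\infty$, the norm is order continuous and the dual space is $L^{p',r'}$, with an equivalent norm (see \cite{BS,BL}).

For an $n$-tuple of functions $f=(f_1,\dots,f_n)$, we write $|f|=(\sum|f_i|^2)^{1/2}$ and $\|f\|_X=\||f|\|_X$. Operators act on tuples coordinatewise, and an $n\times n$ matrix $B$ acts by $(Bf)_i=\sum_jB_{ij}f_j$. Let $X=L^{p,r}$ with $r<\infty$. This lattice has finite concavity \cite{Cr}, and so the Khintchine--Maurey inequality \cite[Theorem~1.d.6]{LT} gives
\begin{equation}\label{eq:khin}
C^{-1}\|f\|_X\le\Ave\Big\|\sum_{i=1}^n\pm f_i\Big\|_X\le C\|f\|_X,
\end{equation}
where $\Ave$ is the average over all signs and $C=C(p,r)$. Every bounded operator $W\colon X\to Y$ between such spaces satisfies Krivine's inequality \cite[Theorem~1.f.14]{LT}
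\begin{equation}\label{eq:kriv}
\|Wf\|_Y\le C\|W\|\,\|f\|_X.
\end{equation}

The singular values of a matrix $\Phi$ are denoted by $\sigma_1(\Phi)\ge\sigma_2(\Phi)\ge\cdots$, continued by zeros, and their sum by $\|\Phi\|_{\tr}$. Recall that $\sigma_{l+l'-1}(\Phi+\Psi)\le\sigma_l(\Phi)+\sigma_{l'}(\Psi)$. In particular,
\begin{equation}\label{eq:ranktrace}
\sigma_{2l-1}(\Phi)\le l^{-1}\|\Phi-\Psi\|_{\tr}\qquad\text{whenever $\rank\Psi<l$}.
\end{equation}
By \emph{Schur's test} we mean that a kernel whose rows and columns have $L^1$ norms at most $C$ defines an operator of norm at most $C$ on every $L^u$, $1\le u\le\infty$.

Let $T$ be a linear operator that takes simple functions on $R$ to functions integrable over each $F\subseteq S$. For $p,q\in[1,\infty]$, we say that $T$ is of \emph{restricted weak type $(p,q)$} with constant $M$ if
\begin{equation}\label{eq:rwt}
|\langle T\chi_E,\chi_F\rangle|\le M\mu(E)^{1/p}\nu(F)^{1/q'}\qquad\text{for all $E$ and $F$}.
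\end{equation}
For $q>1$ this is the usual notion. For $q=1$ it requires an estimate of $T\chi_E$ in $L^1$. We define the \emph{gain} of the pair $(p,q)$ by
\[
\gamma(p,q)=\begin{cases}\min\{\frac12,\frac1p-\frac1q\}&\text{if $p=1$ or $q=\infty$},\\ 0&\text{otherwise},\end{cases}
\]
with two exceptions: $\gamma(1,2)=\gamma(2,\infty)$ is an arbitrary fixed number in $(0,\frac12)$.

Our standing hypothesis is the following.
\begin{itemize}
\item[(H)] $T$ is of restricted weak types $(p_0,q_0)$ and $(p_1,q_1)$ with constant $M$, where $p_0\ne p_1$ and $q_0\ne q_1$. Furthermore, $0<\theta<1$, $\gamma_i=\gamma(p_i,q_i)$, and
\[
\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1},\qquad\frac1q=\frac{1-\theta}{q_0}+\frac\theta{q_1},\qquad\gamma=(1-\theta)\gamma_0+\theta\gamma_1.
\]
\end{itemize}
Under (H) we have $1<p,q<\infty$, and $T$ extends to a bounded operator from $L^{p,r}(R,\mu)$ to $L^{q,s}(S,\nu)$ for $1\le r\le s<\infty$. This is the Marcinkiewicz theorem (see \cite[Chapter~4]{BS}). It also follows from \eqref{eq:blocktrace} below, with $n=1$, and Schur's test.

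\section{Degrees of non-compactness of interpolated operators}\label{sec:main}

We first introduce a submultiplicative majorant of the Bernstein numbers. Let $X=L^{p,r}(R,\mu)$ and $Y=L^{q,s}(S,\nu)$, where $p,q\in(1,\infty)$ and $r,s\in[1,\infty)$. For $f\in X^n$, set
\[
V_X(f)=\inf\{\|Bf\|_X\colon|\det B|=1\}.
\]
This is zero if the $f_i$ are linearly dependent. Otherwise $B\mapsto\|Bf\|_X$ is a norm on matrices, and the infimum is attained and positive. For a bounded operator $T\colon X\to Y$, let $v_n(T)$ be the least constant such that
\[
V_Y(Tf)\le v_n(T)\|f\|_X\qquad\text{for every $f\in X^n$}.
\]
Since $TBf=BTf$, we may replace $\|f\|_X$ here by $V_X(f)$. For $n$-tuples $f$ on $R$ and $h$ on $S$, we denote by $\Phi(f,h)$ the matrix with entry $\langle Tf_i,h_j\rangle$ in row $j$ and column $i$.

\begin{proposition}\label{prop:volume}
Let $X$, $Y$ and $T$ be as above. The following hold with $C$ depending only on $p,q,r,s$.
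\begin{enumerate}[(i)]
\item We have $b_n(T)\le Cv_n(T)$ and $v_n(T)\le C\|T\|$. If $W$ is a bounded operator from $Y$ to a third space of the same kind, then $v_n(WT)\le v_n(W)v_n(T)$.
\item Suppose that $l\,\sigma_l(\Phi(f,h))\le\omega_l$ for $l=1,\dots,n$ and for all simple $n$-tuples with $\|f\|_{p,r}\le1$ and $\|h\|_{q',s'}\le1$. Then
\[
v_n(T)\le\frac Cn\sum_{l=1}^n\omega_l.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Suppose that $\|Tg\|_Y\ge b\|g\|_X$ on an $n$-dimensional subspace, where $b>0$. Choose a basis $f$ of this subspace such that $\|Tf\|_Y=V_Y(Tf)$. By \eqref{eq:khin},
\[
b\|f\|_X\le Cb\,\Ave\Big\|\sum\pm f_i\Big\|_X\le C\,\Ave\Big\|\sum\pm Tf_i\Big\|_Y\le C\|Tf\|_Y\le Cv_n(T)\|f\|_X.
\]
This proves the first inequality. The second follows from \eqref{eq:kriv}, and the third from the definition.

(ii) The assumption extends to tuples that are not simple: to all $f$ by density, and then to all $h$ by dominated convergence. Let $\|f\|_X\le1$. We may assume that the $Tf_i$ are linearly independent. Choose $B$ with $|\det B|=1$ such that $u=BTf$ satisfies $\|u\|_Y=V_Y(Tf)$. We now follow Lewis \cite{Le}. For every matrix $Q$ and every small scalar $t$, the minimality of $u$ gives
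\[
|\det(I+tQ)|^{1/n}\|u\|_Y\le\|u+tQu\|_Y\le\|u\|_Y+|t|\,\|Qu\|_Y.
\]
Letting $t\to0$ with a suitable argument, we get $|\tr Q|\,\|u\|_Y\le n\|Qu\|_Y$. By the Hahn--Banach theorem, the functional $Qu\mapsto n^{-1}\|u\|_Y\tr Q$ extends to a functional of norm at most $1$ on $(Y^n,\|\cdot\|_Y)$. The extension is represented by a tuple $h$ with $\|h\|_{q',s'}\le C$, and
\[
\langle u_i,h_j\rangle=n^{-1}\|u\|_Y\,\delta_{ij}.
\]
Taking determinants, we obtain
\[
V_Y(Tf)=n|\det\Phi(f,h)|^{1/n}\le Cn\Big(\prod_{l=1}^n\frac{\omega_l}l\Big)^{1/n}\le\frac{Ce}n\sum_{l=1}^n\omega_l.\qedhere
\]
\end{proof}

The next lemma is the source of all the decay in this paper.

\begin{lemma}\label{lem:endpoint}
Let $f$ and $h$ be simple $n$-tuples with $|f|\le\chi_E$ and $|h|\le\chi_F$, and let $\Phi=\Phi(f,h)$.
\begin{enumerate}[(i)]
\item With an absolute constant $C$,
\[
\|\Phi\|_{\tr}\le C\sup\{|\langle T\chi_{E'},\chi_{F'}\rangle|\colon E'\subseteq E,\ F'\subseteq F\}.
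\]
\item If $p,q\in[1,\infty]$ and $T$ is of restricted weak type $(p,q)$ with constant $M$, then
\[
\sigma_l(\Phi)\le CM\mu(E)^{1/p}\nu(F)^{1/q'}\,l^{-1-\gamma(p,q)}\qquad\text{for every $l\in\N$}.
\]
Here $C$ depends only on $p$, $q$ and $\gamma(p,q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f=\sum_j\chi_{E_j}d_j$ and $h=\sum_k\chi_{F_k}e_k$, with disjoint sets $E_j\subseteq E$, disjoint sets $F_k\subseteq F$, and vectors $d_j,e_k$ in the unit ball of $\K^n$.

(i) Let $\Sigma$ be the supremum in the statement, and $t_{jk}=\langle T\chi_{E_j},\chi_{F_k}\rangle$. A vector with entries in $[0,1]$ is a convex combination of vectors with entries in $\{0,1\}$. Splitting into real and imaginary, positive and negative parts, we see that $|\sum t_{jk}\alpha_j\alpha'_k|\le16\Sigma$ whenever $|\alpha_j|,|\alpha'_k|\le1$. For every unitary matrix $U$, Grothendieck's inequality now gives
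\[
|\tr(U\Phi)|=\Big|\sum_{j,k}t_{jk}\,d_j^{\top}Ue_k\Big|\le16K_G\Sigma.
\]
The supremum of the left-hand side over $U$ is $\|\Phi\|_{\tr}$.

(ii) If $\gamma(p,q)=0$, this follows from (i). Next, let $q=\infty$ and $p<\infty$, and fix $l$. The operator $J\colon\K^n\to L^2(R,\mu)$, $Ja=\sum a_if_i$, has Hilbert--Schmidt norm at most $\mu(E)^{1/2}$. Hence there is an orthogonal projection $P$ in $\K^n$ with $\rank(I-P)<l$ and $\|JP\|^2\le\mu(E)/l$. If $|a|\le1$, the simple function $g=JPa$ satisfies $|g|\le\chi_E$ and
\[
\mu(\{|g|>t\})\le\mu(E)\min\{1,l^{-1}t^{-2}\}.
\]
Apply the layer cake formula to the four parts of $g$, and use \eqref{eq:rwt}. This gives
\begin{align*}
|\langle Tg,\chi_{F_k}\rangle|&\le4M\nu(F_k)\mu(E)^{1/p}\int_0^1\min\{1,l^{-1/p}t^{-2/p}\}\,dt\\
&\le CM\nu(F_k)\mu(E)^{1/p}\,l^{-\gamma(p,\infty)}.
\end{align*}
Indeed, the integral is $O(l^{-1/2})$ for $p<2$, $O(l^{-1/2}\log(1+l))$ for $p=2$, and $O(l^{-1/p})$ for $p>2$. Now
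\[
\Phi Pa=\sum_k\langle TJPa,\chi_{F_k}\rangle\,e_k
\]
represents $\Phi P$ as a sum of operators of rank at most one, whose norms we have just estimated. Therefore
\[
\|\Phi P\|_{\tr}\le CM\mu(E)^{1/p}\nu(F)\,l^{-\gamma(p,\infty)}.
\]
Since $\rank(\Phi-\Phi P)<l$, the claim follows from \eqref{eq:ranktrace} and the monotonicity of singular values.

It remains to consider $p=1$ and $q>1$. The argument above used only the bilinear form $\langle T\cdot,\cdot\rangle$ on simple functions. Interchanging its two variables transposes $\Phi$ and replaces $(1,q)$ by $(q',\infty)$, which has the same gain.
\end{proof}

We now assume (H), normalize $M=1$, and set up a decomposition that will be used twice. Put
\[
\xi=\frac1{p_1}-\frac1{p_0}\ne0,\qquad\eta=\frac1{q_1}-\frac1{q_0}\ne0,\qquad\varphi(t)=\min\{t^{-\theta},t^{1-\theta}\}.
\]
Let $1\le r\le s<\infty$, and let $f$ and $h$ be nonzero simple $n$-tuples with $\|f\|_{p,r}\le1$ and $\|h\|_{q',s'}\le1$. For $j\in\Z$, let $f^j$ be the restriction of $f$ to the set
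\[
\{|f|^*(2^{j+1})<|f|\le|f|^*(2^j)\},
\]
whose measure is at most $2^{j+1}$. Only finitely many $f^j$ are nonzero, and they add up to $f$. Define $h^k$ in the same way. The sequences
\[
x_j=2^{j/p}|f|^*(2^j),\qquad y_k=2^{k/q'}|h|^*(2^k)
\]
satisfy $\|x\|_{\ell_r}\le C$ and $\|y\|_{\ell_{s'}}\le C$. We have $\Phi(f,h)=\sum_{j,k}\Phi_{jk}$, where $\Phi_{jk}=\Phi(f^j,h^k)$. With $w_{jk}=2^{\xi j-\eta k}$, note that
\[
2^{j(1/p_i-1/p)+k(1/q_i'-1/q')}=w_{jk}^{\,i-\theta}\qquad\text{for $i=0,1$}.
\]
Hence Lemma~\ref{lem:endpoint}, applied at both endpoints, yields
\begin{align}
\|\Phi_{jk}\|_{\tr}&\le Cx_jy_k\,\varphi(w_{jk}),\label{eq:blocktrace}\\
\sigma_l(\Phi_{jk})&\le C_0\,x_jy_k\min\big\{w_{jk}^{-\theta}\,l^{-1-\gamma_0},\ w_{jk}^{1-\theta}\,l^{-1-\gamma_1}\big\}.\label{eq:blocksing}
\end{align}

\begin{lemma}\label{lem:interp}
Assume \textup{(H)} with $M=1$ and $\gamma>0$. Let $1\le r<s<\infty$ and $\beta=\min\{\gamma,1/r-1/s\}$. Then, for all simple $n$-tuples $f$ and $h$ and all $l\in\N$,
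\[
\sigma_l(\Phi(f,h))\le C\,l^{-1-\beta}\|f\|_{p,r}\|h\|_{q',s'}.
\]
Here $C$ depends only on the exponents.
\end{lemma}

\begin{proof}
Normalize and decompose $f$ and $h$ as above. Set
\[
\beta_i=\gamma_i\beta/\gamma,\qquad\delta=\beta_1-\beta_0,\qquad\tau=1/(1+\beta).
\]
Then $0\le\beta_i\le\gamma_i\le\frac12$, and so \eqref{eq:blocksing} holds with $\beta_i$ in place of $\gamma_i$. Moreover,
\[
\beta=\beta_0+\theta\delta=\beta_1-(1-\theta)\delta\qquad\text{and}\qquad|\tau\delta|\le\tfrac12.
\]

Let $\rho=\min\{|\xi|,|\eta|\}$. Replace $x_j$ by $\sup_i2^{-\rho|i-j|}x_i$, and $y_k$ by the analogous majorant. This preserves \eqref{eq:blocksing} and, by Young's inequality, the bounds $\|x\|_{\ell_r},\|y\|_{\ell_{s'}}\le C$. The new sequences are positive, and $\log_2x_j$ and $\log_2y_k$ are $\rho$-Lipschitz functions of the index.

Fix $\lambda>0$. We estimate the number $N(\lambda)$ of triples $(j,k,l)$ such that $\sigma_l(\Phi_{jk})>C_0\lambda$. Put $z_{jk}=(x_jy_k/\lambda)^\tau$. For such a triple, \eqref{eq:blocksing} gives
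\[
\Big(\frac l{z_{jk}}\Big)^{1+\beta_0}<\big(w_{jk}z_{jk}^{-\delta}\big)^{-\theta}\qquad\text{and}\qquad\Big(\frac l{z_{jk}}\Big)^{1+\beta_1}<\big(w_{jk}z_{jk}^{-\delta}\big)^{1-\theta}.
\]
We have $\log_2(w_{jk}z_{jk}^{-\delta})=a_j-a'_k$, where
\[
a_j=\xi j-\tau\delta\log_2x_j,\qquad a'_k=\eta k+\tau\delta\log_2(y_k/\lambda).
\]
It follows that $l<z_{jk}2^{-\varepsilon|a_j-a'_k|}$, where $\varepsilon=\frac12\min\{\theta,1-\theta\}$. Consequently,
\begin{equation}\label{eq:count}
N(\lambda)\le\lambda^{-\tau}\sum_{j,k}x_j^\tau\,y_k^\tau\,2^{-\varepsilon|a_j-a'_k|}.
\end{equation}
By the Lipschitz property, $|a_j-a_i|\ge\frac12|\xi||j-i|$ and $|a'_k-a'_i|\ge\frac12|\eta||k-i|$. The row and column sums of the kernel $2^{-\varepsilon|a_j-a'_k|}$ are therefore bounded independently of $\lambda$, $f$ and $h$. By Schur's test, the sum in \eqref{eq:count} is at most
\[
C\,\|x^\tau\|_{\ell_{r/\tau}}\,\|y^\tau\|_{\ell_{(r/\tau)'}}.
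\]
The inequality $\beta\le1/r-1/s$ is equivalent to $(r/\tau)'\ge s'/\tau$. Hence the last expression is at most $C\|x\|_{\ell_r}^\tau\|y\|_{\ell_{s'}}^\tau$, and so $N(\lambda)\le C\lambda^{-\tau}$.

Arrange the singular values of all the blocks $\Phi_{jk}$ in one nonincreasing sequence $t_1\ge t_2\ge\cdots$. We have shown that $t_i\le Ci^{-1-\beta}$. The singular value decompositions of the blocks express $\Phi(f,h)$ as a sum of rank-one matrices with norms $t_i$. Let $\Psi$ be the sum of the first $l-1$ of them. Then \eqref{eq:ranktrace} gives
\[
\sigma_{2l-1}(\Phi(f,h))\le\frac1l\sum_{i\ge l}t_i\le Cl^{-1-\beta},
\]
and the lemma follows by monotonicity.
\end{proof}

We can now prove the main result, which concerns the almost optimal targets.

\begin{theorem}\label{thm:main}
Assume \textup{(H)}, and let $1\le r<s<\infty$. If $\gamma>0$, then $T\colon L^{p,r}(R,\mu)\to L^{q,s}(S,\nu)$ is finitely strictly singular, and
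\begin{equation}\label{eq:main}
b_n(T)\le Cv_n(T)\le C'M\,n^{-\min\{\gamma,\ 1/r-1/s\}}\qquad\text{for every $n\in\N$}.
\end{equation}
The constants depend only on the exponents, and not on $T$ or on the measure spaces.

If the endpoints are such that $\gamma=0$, there is an operator satisfying \textup{(H)} that is not strictly singular from $L^{p,r}$ to $L^{q,s}$.
\end{theorem}

\begin{proof}
Let $\gamma>0$ and $M=1$. By Lemma~\ref{lem:interp}, Proposition~\ref{prop:volume}(ii) applies with $\omega_l=Cl^{-\beta}$. Since $\beta\le\frac12$, it gives $v_n(T)\le Cn^{-\beta}$. Together with Proposition~\ref{prop:volume}(i), this is \eqref{eq:main}.

If $\gamma=0$, then each endpoint is $(1,1)$, or is $(\infty,\infty)$, or satisfies $p_i>1$ and $q_i<\infty$. On $\{-1,1\}^{\N}$, let $T$ multiply each Walsh function of degree $k$ by $\varrho^k$, where $0<\varrho<1$. This is a contraction on $L^1$ and on $L^\infty$. By Bonami's inequality \cite{Bo}, it is also bounded from $L^{p_i}$ to $L^{q_i}$ in the third case, provided that $\varrho$ is small. Thus (H) holds. On the span of the Rademacher functions, $T$ is multiplication by $\varrho$, and the norms of $L^{p,r}$ and $L^{q,s}$ are equivalent there by Khintchine's inequality.
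\end{proof}

We turn to the optimal target. For $T$ satisfying (H), set
\[
\kappa(E,F)=\frac{|\langle T\chi_E,\chi_F\rangle|}{\mu(E)^{1/p}\nu(F)^{1/q'}}.
\]
The two endpoint estimates combine to
\begin{equation}\label{eq:kappa}
\kappa(E,F)\le M\varphi\big(\mu(E)^\xi\nu(F)^{-\eta}\big)\le M.
\end{equation}

\begin{theorem}\label{thm:optimal}
Assume \textup{(H)} with $\gamma>0$, and let $1\le r<\infty$. The following statements are equivalent.
\begin{enumerate}[(i)]
\item $T\colon L^{p,r}\to L^{q,r}$ is finitely strictly singular.
\item $T\colon L^{p,r}\to L^{q,r}$ is strictly singular.
\item $\kappa(E_i,F_i)\to0$ for all sequences of sets such that $|\log\mu(E_i)|\to\infty$.
\end{enumerate}
If they fail, then for every $s\in[r,\infty)$ there is $c>0$ such that
\begin{equation}\label{eq:lower}
b_n(T\colon L^{p,r}\to L^{q,s})\ge c\,n^{-(1/r-1/s)}\qquad\text{for every $n\in\N$}.
\end{equation}
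In that case, \eqref{eq:main} gives the exact order whenever $1/r-1/s\le\gamma$.
\end{theorem}

\begin{proof}
Let $M=1$. Clearly (i) implies (ii).

Assume (iii), and set
\[
\kappa_j=2^{-j/p}\sup\{\mu(E)^{1/p}\kappa(E,F)\colon\mu(E)\le2^{j+1},\ F\subseteq S\},
\]
with $\sup\emptyset=0$. Then $\kappa_j\to0$ as $|j|\to\infty$. For $j\to-\infty$ this is immediate from (iii). For $j\to+\infty$, use \eqref{eq:kappa} when $\mu(E)\le2^{j/2}$, and (iii) otherwise.

Decompose $f$ and $h$ as before, with $s=r$. Lemma~\ref{lem:endpoint}(i) gives $\|\Phi_{jk}\|_{\tr}\le Cx_jy_k\kappa_j$. Given $\varepsilon>0$, the set
\[
\Lambda=\{(j,k)\in\Z^2\colon\kappa_j>\varepsilon^2,\ \varphi(w_{jk})>\varepsilon^2\}
\]
is finite and does not depend on $n$, $f$ or $h$. Taking the geometric mean with \eqref{eq:blocktrace} and using Schur's test, we get
\[
\sum_{(j,k)\notin\Lambda}\|\Phi_{jk}\|_{\tr}\le C\varepsilon\sum_{j,k}x_jy_k\,\varphi(w_{jk})^{1/2}\le C\varepsilon.
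\]
Each of the remaining blocks satisfies $\sigma_l(\Phi_{jk})\le Cl^{-1-\gamma}$, by taking the weighted geometric mean of the two bounds in \eqref{eq:blocksing}. Hence
\[
l\,\sigma_l(\Phi(f,h))\le C\varepsilon+C_\Lambda l^{-\gamma}.
\]
Proposition~\ref{prop:volume} now yields $\limsup_nb_n(T)\le C\varepsilon$. This proves (i).

Finally, suppose that (iii) fails. Then there are sets with $\kappa(E_i,F_i)\ge c_0>0$ and $|\log\mu(E_i)|\to\infty$. By \eqref{eq:kappa}, the sequence
\begin{equation}\label{eq:balanced}
\xi\log\mu(E_i)-\eta\log\nu(F_i)
\end{equation}
is bounded. Given $L\geq1$, we may pass to a subsequence with $|\log\mu(E_i)-\log\mu(E_k)|\ge L|i-k|$. If $L$ is large, the boundedness of \eqref{eq:balanced} and \eqref{eq:kappa} then imply that
\[
|\log\nu(F_i)-\log\nu(F_k)|\ge|i-k|\quad\text{and}\quad\kappa(E_i,F_k)\le c_0\,5^{-|i-k|}\qquad\text{for $i\ne k$}.
\]
Set $g_i=\mu(E_i)^{-1/p}\chi_{E_i}$ and $h_k=\nu(F_k)^{-1/q'}\chi_{F_k}$. For a finitely supported sequence $\alpha$, the function $g=\sum\alpha_ig_i$ satisfies
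\[
t^{1/p}g^{**}(t)\le\sum_i|\alpha_i|\min\Big\{\Big(\frac t{\mu(E_i)}\Big)^{1/p},\Big(\frac{\mu(E_i)}t\Big)^{1/p'}\Big\}.
\]
Since the numbers $\log\mu(E_i)$ are $1$-separated, Schur's test gives $\|g\|_{p,r}\le C\|\alpha\|_{\ell_r}$. In the same way, $\|\sum\alpha_kh_k\|_{q',s'}\le C\|\alpha\|_{\ell_{s'}}$, and by duality
\[
\big\|(\langle Tg,h_k\rangle)_k\big\|_{\ell_s}\le C\|Tg\|_{q,s}.
\]
The diagonal entries of the matrix $(\langle Tg_i,h_k\rangle)$ have modulus at least $c_0$, and its off-diagonal part has norm at most $c_0/2$ on $\ell_s$. Altogether,
\[
\Big\|\sum\alpha_ig_i\Big\|_{p,r}\le C\|\alpha\|_{\ell_r}\qquad\text{and}\qquad\Big\|T\sum\alpha_ig_i\Big\|_{q,s}\ge c\|\alpha\|_{\ell_s}.
\]
In particular, the $g_i$ are linearly independent. For $s=r$, the operator $T$ is bounded from below on their span, and so (ii) fails. H\"older's inequality on the span of $g_1,\dots,g_n$ gives \eqref{eq:lower}.
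\end{proof}

Our first application is to Sobolev embeddings. Let $H_t=e^{-tA}$ be a symmetric sub-Markovian semigroup on $L^2(R,\mu)$. Thus each $H_t$ is self-adjoint, preserves positivity, and is a contraction on every $L^p$. Let $m>0$ and $1<p<q<\infty$, and define $D>m$ by
\[
\frac1p-\frac1q=\frac mD.
\]
By Varopoulos's theorem (\cite{V}, \cite[Chapter~II]{VSC}), the Sobolev inequality \eqref{eq:abstractsob} holds on the $L^p$ domain of $A^{m/2}$ if and only if the function
\[
K(t)=t^{D/2}\|H_t\|_{L^1\to L^\infty},\qquad t>0,
\]
is bounded. Substituting $g=A^{m/2}u$ identifies the Sobolev embedding with the operator
\[
I_mg=A^{-m/2}g=\frac1{\Gamma(m/2)}\int_0^\infty t^{m/2-1}H_tg\,dt.
\]

\begin{theorem}\label{thm:sobolev}
Let $A,m,p,q,D$ be as above. Assume that \eqref{eq:abstractsob} holds or, equivalently, that $K_0=\sup K<\infty$.
\begin{enumerate}[(i)]
\item For $1\le r<s<\infty$ and every $n\in\N$,
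\[
b_n(I_m\colon L^{p,r}\to L^{q,s})\le CK_0^{m/D}\,n^{-\min\{m/D,\ 1/r-1/s\}},
\]
where $C$ depends only on $m,p,q,r,s$. In particular, $I_m\colon L^p\to L^q$ is finitely strictly singular, with $b_n=O(n^{-m/D})$.
\item For $1\le r<\infty$, the operator $I_m\colon L^{p,r}\to L^{q,r}$ is strictly singular if and only if it is finitely strictly singular, and this happens if and only if
\begin{equation}\label{eq:vanish}
\lim_{t\to0^+}K(t)=\lim_{t\to\infty}K(t)=0.
\end{equation}
\item If \eqref{eq:vanish} fails, then $b_n(I_m\colon L^p\to L^q)\approx n^{-m/D}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For all $E,F\subseteq R$ we have
\begin{equation}\label{eq:heat}
0\le\langle H_t\chi_E,\chi_F\rangle\le\min\{\mu(E),\ K(t)t^{-D/2}\mu(E)\mu(F)\}.
\end{equation}
Splitting the integral at $t=(K_0\mu(F))^{2/D}$, we obtain
\[
\langle I_m\chi_E,\chi_F\rangle\le CK_0^{m/D}\mu(E)\mu(F)^{m/D}.
\]
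By symmetry, the same holds with $E$ and $F$ interchanged on the right. Hence $I_m$ satisfies (H) with the endpoints $(1,D/(D-m))$ and $(D/m,\infty)$. Here $\gamma>0$, and $\gamma=m/D$ if $m<D/2$.

(i) Apply this with $m/2$ in place of $m$, noting that $m/2<D/2$. Define $\tilde p$ and $\tilde r$ by $2/\tilde p=1/p+1/q$ and $2/\tilde r=1/r+1/s$. By Theorem~\ref{thm:main}, both operators
\[
I_{m/2}\colon L^{p,r}\to L^{\tilde p,\tilde r}\qquad\text{and}\qquad I_{m/2}\colon L^{\tilde p,\tilde r}\to L^{q,s}
\]
satisfy $v_n\le CK_0^{m/(2D)}n^{-\frac12\min\{m/D,\,1/r-1/s\}}$. Their composition is $I_m$, by the semigroup law and Tonelli's theorem. Now use Proposition~\ref{prop:volume}(i).

(ii) We show that \eqref{eq:vanish} is equivalent to condition (iii) of Theorem~\ref{thm:optimal}. Note that $1/p+1/q'=1+m/D$, and that $\xi=\eta$ in the present case.

Assume \eqref{eq:vanish}, and suppose that $\kappa(E_i,F_i)\ge c_0>0$, where $a_i=\mu(E_i)$ satisfies $|\log a_i|\to\infty$. By \eqref{eq:kappa}, $\mu(F_i)\approx a_i$. Using \eqref{eq:heat} and substituting $t=a_i^{2/D}\tau$, we get
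\[
\kappa(E_i,F_i)\le C\int_0^\infty\tau^{m/2-1}\min\{1,\ K(a_i^{2/D}\tau)\tau^{-D/2}\}\,d\tau.
\]
The right-hand side tends to zero by dominated convergence, which is a contradiction.

Conversely, suppose that \eqref{eq:vanish} fails. Since $\|H_{4\tau}\|_{L^1\to L^\infty}=\|H_{2\tau}\|_{L^1\to L^2}^2$, there is $c_1>0$ with the following property. For a sequence of values of $\tau$ with $|\log\tau|\to\infty$, there exist $g\ge0$ with $\|g\|_{L^1}=1$ and $\|H_{2\tau}g\|_{L^2}^2\ge4c_1\tau^{-D/2}$. The function $u=H_\tau g$ satisfies $0\le u\le K_0\tau^{-D/2}$ and $\|u\|_{L^1}\le1$. Let $E=\{u>c_1\tau^{-D/2}\}$. Then
\[
\mu(E)\le\tau^{D/2}/c_1\qquad\text{and}\qquad\|u\chi_{R\setminus E}\|_{L^2}^2\le c_1\tau^{-D/2}.
\]
It follows that $\|H_\tau(u\chi_E)\|_{L^2}^2\ge c_1\tau^{-D/2}$. By positivity,
\[
\mu(E)\ge\|H_\tau\chi_E\|_{L^2}^2\ge c_1K_0^{-2}\tau^{D/2}.
\]
Thus $\mu(E)\approx\tau^{D/2}$. The function $t\mapsto\langle H_t\chi_E,\chi_E\rangle$ is nonincreasing, and its value at $2\tau$ is $\|H_\tau\chi_E\|_{L^2}^2$. Integrating over $(0,2\tau)$ gives $\langle I_m\chi_E,\chi_E\rangle\ge c\,\tau^{(m+D)/2}$. Hence $\kappa(E,E)$ stays away from zero, and condition (iii) of Theorem~\ref{thm:optimal} fails.

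(iii) Combine (i) and (ii) with \eqref{eq:lower}, taking $r=p$ and $s=q$.
\end{proof}

Our second application is to the Hausdorff--Young inequality.

\begin{theorem}\label{thm:fourier}
Let $G$ be a second countable locally compact abelian group, $1<p<2$ and $1\le r<s<\infty$. The Fourier transform $\F\colon L^{p,r}(G)\to L^{p',s}(\widehat G)$ is finitely strictly singular, and
\[
b_n(\F)\le C\,n^{-\min\{1/p-1/2,\ 1/r-1/s\}}\qquad\text{for every $n\in\N$}.
\]
If $G=\R^d$ or $G=\T^d$, the reverse inequality holds with another constant, and $\F\colon L^{p,r}\to L^{p',r}$ is not strictly singular.
\end{theorem}

\begin{proof}
Hypothesis (H) holds with the endpoints $(2,2)$ and $(1,\infty)$ and with $\theta=2/p-1$. Thus $\gamma=\theta/2=1/p-1/2$, and the upper bound is Theorem~\ref{thm:main}.

Let $G=\R^d$ or $G=\T^d$. Let $E=[-t,t]^d$, and let $F$ consist of the frequencies $\zeta$ with $|\zeta|\le c_d/t$. If $c_d$ is small enough, then $\F\chi_E\ge\mu(E)/2$ on $F$. Moreover, $\mu(E)\nu(F)\approx1$ as $t\to0^+$. Hence $\kappa(E,F)$ stays away from zero. Theorem~\ref{thm:optimal} gives the last assertion and the bound $b_n(\F)\ge cn^{-(1/r-1/s)}$.

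For the other lower bound, fix $n$ distinct points $k_i\in\Z^d$, and consider the functions
\[
g(x)=\psi(x)\sum_{i=1}^n\alpha_ie^{2\pi\mathrm i\,k_i\cdot x}.
\]
On $\T^d$ we take $\psi=1$. On $\R^d$ we take a Schwartz function $\psi$ with $\|\psi\|_{L^2}=1$ whose Fourier transform is supported in $(0,1)^d$. Since $p<2$, summation over unit cubes gives $\|g\|_{p,r}\le C|\alpha|$. The function $\F g$ has $L^2$ norm $|\alpha|$ and is supported in a set of measure at most $n$. Since $p'>2$,
\[
|\alpha|\le Cn^{1/2-1/p'}\|\F g\|_{p',\infty}\le Cn^{1/p-1/2}\|\F g\|_{p',s}.
\]
Therefore $b_n(\F)\ge cn^{-(1/p-1/2)}$.
\end{proof}

\begin{remark}
We close with some further consequences, and with the limits of the results.
\begin{enumerate}[(i)]
\item For $A=-\Delta$ on $\R^d$, we have $D=d$ and $K$ is constant. For integer $m$, the Calder\'on--Zygmund inequality gives $\|(-\Delta)^{m/2}u\|_{p,r}\le C\|\nabla^mu\|_{p,r}$. Hence Theorem~\ref{thm:sobolev}(i) contains the upper estimate of \cite{LM23} for $p>1$, and it sharpens that of \cite{CLY} for $p>1$ and $1\le r<s<\infty$.

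\item Suppose that the rows and columns of an integral kernel are uniformly bounded in $L^{u,\infty}$, where $1<u<\infty$. Then (H) holds with the endpoints $(1,u)$ and $(u',\infty)$. So the operator in the weak Young inequality is always finitely strictly singular. The same is true of every bounded Riesz potential from $L^p(\R^d)$ to $L^q(\nu)$, for any measure $\nu$, if its order is $m<d/p$ and $1<p<q<\infty$. Here one endpoint is $(d/m,\infty)$, and Adams's trace theorem \cite{Ad} supplies the other.

\item The bound on $v_n$ also controls spectra. Under the assumptions of \eqref{eq:main}, with $\K=\mathbb C$, let $W\colon L^{q,s}\to L^{p,r}=X$ be any bounded operator. Let $\lambda_1,\dots,\lambda_n$ be nonzero eigenvalues of $WT$, repeated at most according to their algebraic multiplicities, and let $f$ be a basis of a corresponding invariant subspace. Then $V_X(WTf)=|\lambda_1\cdots\lambda_n|^{1/n}V_X(f)$, and Proposition~\ref{prop:volume}(i) gives
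\[
|\lambda_1\cdots\lambda_n|^{1/n}\le CM\|W\|\,n^{-\min\{\gamma,\ 1/r-1/s\}}.
\]
For $T=I_m$, with the exponent from Theorem~\ref{thm:sobolev}(i), this is an estimate of Cwikel--Lieb--Rozenblum type for perturbations that need be neither local nor symmetric.

\item Since $L^{q,s}\subseteq L^{q,\infty}$, the bound on $b_n$ in \eqref{eq:main} extends to $s=\infty$ if $1/r>\gamma$. If $1/r\le\gamma$, we obtain every exponent smaller than $1/r$. Theorems~\ref{thm:sobolev} and~\ref{thm:fourier} show that the exponent in \eqref{eq:main} cannot be improved in general. We do not claim that $\gamma$ is optimal for every pair of endpoints.
\end{enumerate}
\end{remark}

\end{document}
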